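\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The trace Adams inequality without blow-up analysis]{The sharp trace Adams inequality in $\R^{4}$ and its extremals without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^4$ be a smooth bounded domain. Chen, Lu and Zhu proved that $\int_{\partial\Omega}e^{\alpha u^2}d\sigma$ is bounded on
\[
\Big\{u\in W^{2,2}(\Omega):\ \|\Delta u\|_2\le1,\ \int_\Omega u\,dx=0,\ \partial_\nu u|_{\partial\Omega}=0\Big\}
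\]
exactly when $\alpha\le12\pi^2$, and that the supremum is then attained. We give a short proof of the whole theorem. Beyond the linear Neumann problem and the Sobolev trace theorem, it rests on the Cauchy--Schwarz and Jensen inequalities. The concentration level is never computed. Instead, we show that a concentrating sequence cannot be maximizing, because dilating its own density produces a better competitor.
\end{abstract}

\maketitle

{\small {\bf Keywords:} Trace Adams inequality; Extremal function; Logarithmic potential; Entropy.

{\bf 2020 MSC.} 46E35, 35A23, 35B33.}

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain and $1\le m<n$. Functions in the borderline Sobolev space $W^{m,n/m}(\Omega)$ need not be bounded, but they are exponentially integrable. Under Dirichlet conditions, the inequalities of Trudinger \cite{Tru} and Moser \cite{Mo} ($m=1$) and of Adams \cite{A} ($m>1$) give a uniform bound for $\int_\Omega\exp(\alpha|u|^{n/(n-m)})dx$ when $\|\nabla^mu\|_{n/m}\le1$ and $\alpha$ does not exceed an explicit critical value.

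At the critical value compactness is lost, and the existence of extremals is a separate problem. Carleson and Chang \cite{CC} solved it for $m=1$ on balls, Flucher \cite{Fl} and Lin \cite{Lin} on general domains, and Li \cite{Li} on surfaces. For higher order derivatives see Lu and Yang \cite{LY} and DelaTorre and Mancini \cite{DM}. The usual scheme is to compute the largest value that a concentrating sequence can reach, and then to exceed it with an explicit function.

Sharp inequalities for boundary values go back to Chang and Marshall \cite{CM}. Li and Liu \cite{LL} obtained extremals in dimension two, and Cianchi \cite{Ci} proved first order trace inequalities in higher dimensions. We are concerned with the second order problem on a smooth bounded domain $\Omega\subset\R^4$. Put
\[
\mathcal H=\Big\{u\in W^{2,2}(\Omega):\ \|\Delta u\|_2\le1,\ \int_\Omega u\,dx=0,\ \partial_\nu u|_{\partial\Omega}=0\Big\}.
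\]
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Chen, Lu and Zhu \cite{CLZ}]\label{main}
The supremum
\[
S(\alpha)=\sup_{u\in\mathcal H\setminus\{0\}}\int_{\partial\Omega}e^{\alpha u^2}d\sigma
\]
is finite if and only if $\alpha\le12\pi^2$. It is attained for every $\alpha\le12\pi^2$.
\end{theorem}

The proof also shows that every maximizing sequence for $S(12\pi^2)$ is relatively compact in $W^{2,2}(\Omega)$.

\begin{remark}
The proof in \cite{CLZ} is a blow-up analysis of subcritical maximizers. It involves Lorentz space estimates, the classification of solutions of a biharmonic Liouville problem on $\R^4_+$, polyharmonic truncations, a capacity estimate on the neck, and a glued test function. We use none of these, nor an Euler--Lagrange equation, a rearrangement, or any previously known exponential inequality. On the other hand, we do not recover the classification theorem or the explicit concentration bound of \cite{CLZ}, which are not part of Theorem \ref{main}.
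\end{remark}

Our strategy is as follows. Write $v=\sqrt{12\pi^2}\,u$ and $S=S(12\pi^2)$. The only information we need about the equation is that the boundary Green function is $3\log\frac1{|x-y|}$ plus a H\"older continuous function.

First, we apply the Cauchy--Schwarz inequality to the potentials of two level sets of $v$. This shows that, up to an error $O(e^{-L/8})$, the integral of $e^{v^2}$ comes from the set $\{v^2<L\}$ and from a single band $\{|v^2-a|\le L\}$. In particular $S<\infty$.

Second, the same inequality shows that if $a$ is large, then almost all the mass of the band lies in one very small ball.

Finally, we normalize this mass to a probability density and dilate the ball to radius $e^{-L}$. The difference between logarithmic energy and entropy is almost unchanged. The normalized potential of the dilated density therefore carries almost the same mass in the ball, and it gains $c/L$ outside. Consequently
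\begin{equation}\label{key}
\int_{\{|v^2-a|\le L\}}e^{v^2}d\sigma\le S-|\partial\Omega|-\frac{c}{L}\qquad(L\text{ large},\ a\ge L^4).
\end{equation}
Since $e^{-L/8}=o(1/L)$, maximizing sequences cannot concentrate.

Several ingredients have precedents. That two nearly extremal levels must be close is the mechanism of Moser's lemma \cite{Mo} and of the Adams--Garsia lemma \cite{A}, and Proposition \ref{tail} is a Hilbert space form of it. Fontana and Morpurgo \cite{FM} give a general route from kernel bounds to sharp inequalities, trace inequalities included, so the main simplification here concerns attainment. Energy minus entropy is the functional of the logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{Be}; we use only its scale invariance. The gain from $e^{v^2}\ge1+v^2$ away from the concentration point is the usual one, as in \cite{Li,CLZ}, and the use of medians in Lemma \ref{local} is a standard device going back to L\'evy. Closest in spirit are the works of Iula and Mancini \cite{IM}, who deduce the Carleson--Chang bound from Onofri's inequality, and of Li and Sun \cite{LS}, who treat Moser's one-dimensional problem through the Gibbs variational principle. Both use symmetrization and evaluate the concentration level. We have not found the dilation argument behind \eqref{key} in the literature.

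Section 2 identifies the best constant. Section 3 is devoted to \eqref{key}, and Section 4 to the existence of extremals.

\section{The sharp constant in the trace Adams inequality}

We write $M=\partial\Omega$, $|E|=\sigma(E)$ for $E\subset M$, and $B_r(p)=\{x\in M:|x-p|<r\}$. Level sets are subsets of $M$. The positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on $\Omega$. Since $M$ is a smooth compact hypersurface, $|B_r(p)|\le Cr^3$ for all $r>0$, and $|B_r(p)|\ge cr^3$ for $r\le1$.

We quote two standard linear facts.
\begin{itemize}
\item[(N)] If $1<q<\infty$ and $g\in L^q(\Omega)$ has mean zero, there is a unique $u\in W^{2,q}(\Omega)$ with $-\Delta u=g$, $\partial_\nu u=0$ and $\int_\Omega u\,dx=0$. It satisfies $\|u\|_{W^{2,q}}\le C_q\|g\|_q$, and $u\in C^\infty(\overline\Omega)$ if $g\in C^\infty(\overline\Omega)$. See \cite{ADN} and \cite[Chapter 2]{Gr}.
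\item[(T)] The trace map is bounded from $W^{2,3/2}(\Omega)$ to $L^4(M)$, and compact from $W^{2,2}(\Omega)$ to $L^2(M)$. See \cite[Chapters 5 and 6]{AF}.
\end{itemize}
By (N), the space
\[
X=\Big\{v\in W^{2,2}(\Omega):\int_\Omega v\,dx=0,\ \partial_\nu v=0\Big\},\qquad
\langle v,w\rangle=\frac1{12\pi^2}\int_\Omega\Delta v\,\Delta w\,dx,
\]
is a Hilbert space in which $X\cap C^\infty(\overline\Omega)$ is dense. Its norm $\|\cdot\|$ is equivalent to the $W^{2,2}$ norm. Its closed unit ball is $\BB=\sqrt{12\pi^2}\,\mathcal H$, so that
\[
S(12\pi^2\beta)=\sup_{v\in\BB\setminus\{0\}}\int_Me^{\beta v^2}d\sigma .
\]
As above, $S=S(12\pi^2)$. The \emph{potential} of $f\in L^\infty(M)$ is the element $Pf\in X$ defined by
\[
\langle Pf,v\rangle=\int_Mfv\,d\sigma\qquad\text{for all }v\in X.
\]

\begin{lemma}\label{kernel}
There are $\gamma\in(0,1)$ and $H\in C^{0,\gamma}(M\times M)$ such that, for every $f\in L^\infty(M)$ and almost every $x\in M$,
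\[
Pf(x)=\int_MG(x,y)f(y)\,d\sigma(y),\qquad G(x,y)=3\log\frac1{|x-y|}+H(x,y).
\]
\end{lemma}

\begin{proof}
For $x\in M$ let
\[
\Gamma_x(z)=\frac1{2\pi^2|z-x|^2},\qquad \ell_x(z)=\log\frac1{|z-x|}.
\]
Then $\Gamma_x$ is twice the fundamental solution of $-\Delta$, and $-\Delta\ell_x=4\pi^2\Gamma_x$. We claim that the maps
\begin{equation}\label{holder}
x\mapsto\Gamma_x\in L^{3/2}(\Omega),\qquad
x\mapsto\Gamma_x,\ \partial_\nu\Gamma_x\in L^{4/3}(M),\qquad
x\mapsto\ell_x,\ \partial_\nu\ell_x\in L^4(M)
\end{equation}
are H\"older continuous on $M$ with exponent $\gamma=1/20$. Indeed, $|(z-x)\cdot\nu(z)|\le C|z-x|^2$ for $x,z\in M$. So each of these five kernels $k_x(z)$ is $O(|z-x|^{-m})$, with $m=2$ for the first three and $m=1/2$ for the last two. The formulas defining them make sense for all $x\in\R^4\setminus\{z\}$, with gradient in $x$ of size $O(|z-x|^{-4})$ on bounded sets. Let $x,y\in M$ and $d=\min(|z-x|,|z-y|)$. Using the mean value theorem when $|x-y|\le d/2$, and the size bound otherwise, we get
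\[
|k_x(z)-k_y(z)|\le C\min\big(d^{-m},\,|x-y|d^{-4}\big)\le C|x-y|^\gamma d^{-m-4\gamma}.
\]
The claim follows because $\frac32(2+4\gamma)<4$, $\frac43(2+4\gamma)<3$ and $4(\frac12+4\gamma)<3$.

For $u\in C^\infty(\overline\Omega)$, Green's formula at the boundary point $x$ reads
\begin{equation}\label{green}
u(x)=\int_\Omega\Gamma_x(-\Delta u)\,dz+\int_M(\Gamma_x\,\partial_\nu u-u\,\partial_\nu\Gamma_x)\,d\sigma .
\end{equation}
It also holds for $u=\ell_y$ with $y\in M\setminus\{x\}$, since removing a ball of radius $\varepsilon$ about $y$ creates boundary terms of size $O(\varepsilon^2)$. Thus
\begin{equation}\label{GG}
4\pi^2\int_\Omega\Gamma_x\Gamma_y\,dz=\log\frac1{|x-y|}-\int_M(\Gamma_x\,\partial_\nu\ell_y-\ell_y\,\partial_\nu\Gamma_x)\,d\sigma ,
\end{equation}
and the last integral belongs to $C^{0,\gamma}(M\times M)$ by \eqref{holder}.

For $g\in L^{3/2}(\Omega)$ with mean $\bar g$, let $u_g$ be the solution in (N) with datum $g-\bar g$. By (N), (T) and \eqref{holder}, the functional
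\[
g\longmapsto-\bar g\int_\Omega\Gamma_x\,dz-\int_Mu_g\,\partial_\nu\Gamma_x\,d\sigma
\]
is represented by a function $R_x\in L^3(\Omega)$, and $x\mapsto R_x\in L^3(\Omega)$ is $\gamma$-H\"older. Set $N_x=\Gamma_x+R_x$. Then \eqref{green} gives $u_g(x)=\int_\Omega N_xg\,dz$ for smooth $g$. Taking $g=1$ shows that $N_x$ has mean zero. By \eqref{holder} and \eqref{GG}, the function
\[
G(x,y):=12\pi^2\int_\Omega N_xN_y\,dz
\]
has the stated form, and $\int_\Omega|N_xN_y|\,dz\le C+C\big|\log|x-y|\big|$.

Hence, by Fubini's theorem, $Nf:=\int_MN_xf(x)\,d\sigma(x)$ lies in $L^2(\Omega)$, has mean zero, and satisfies $\int_Mfu\,d\sigma=\int_\Omega Nf\,(-\Delta u)\,dz$ for smooth $u\in X$. By (N) and density, this means that $-\Delta Pf=12\pi^2Nf$. So for every $h\in L^\infty(M)$,
\[
\int_Mh\,Pf\,d\sigma=\langle Ph,Pf\rangle=12\pi^2\int_\Omega Nh\,Nf\,dz=\int_M\int_MG(x,y)h(x)f(y)\,d\sigma\,d\sigma,
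\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{bounds}
There is $K>0$ such that
\begin{equation}\label{Gbound}
-K\le G(x,y)\le3\log\frac1{|x-y|}+K,
\end{equation}
and such that, whenever $f,g\in L^\infty(M)$ and $\int_M|f|\,d\sigma=\int_M|g|\,d\sigma=1$,
\begin{equation}\label{Pbound}
|\langle Pf,Pg\rangle|\le K+\log\|f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $M$ and $H$ are bounded, \eqref{Gbound} holds and $|G(x,y)|\le3\log\frac1{|x-y|}+C$. With $\rho=\|f\|_\infty^{-1/3}$ it follows that
\[
|Pf(x)|\le C+3\log\frac1\rho+\frac3{\rho^3}\int_{B_\rho(x)}\log\frac\rho{|x-y|}\,d\sigma(y).
\]
The last integral equals $\int_0^\rho|B_s(x)|\,ds/s\le C\rho^3$. Now integrate against $|g|$.
\end{proof}

The next lemma will be used to compare both the heights and the positions of sets on which $v$ is large. Let $v\in\BB$ and $t>0$. For $E\subset\{v^2\ge t\}$ with $|E|>0$, put
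\[
w_E=P\Big(\frac{\sgn(v)\one_E}{|E|}\Big),\qquad D(E,t)=K-t-\log|E|.
\]

\begin{lemma}\label{two}
If $E\subset\{v^2\ge t\}$ and $F\subset\{v^2\ge s\}$ have positive measure, then
\begin{gather}
\|w_E-\sqrt t\,v\|^2\le D(E,t),\label{close}\\
\sqrt{st}-\sqrt{D(E,t)D(F,s)}\le\langle w_E,w_F\rangle\le s+D(F,s).\label{pair}
\end{gather}
\end{lemma}

\begin{proof}
The upper bound in \eqref{pair} is \eqref{Pbound}. Since $\langle w_E,v\rangle\ge\sqrt t$, $\langle w_F,v\rangle\ge\sqrt s$ and $\|v\|\le1$,
\[
\langle w_E-\sqrt t\,v,\ w_F-\sqrt s\,v\rangle\le\langle w_E,w_F\rangle-\sqrt{st}.
\]
Taking $(F,s)=(E,t)$ gives \eqref{close}. In general, the Cauchy--Schwarz inequality and \eqref{close} bound the left side from below by $-\sqrt{D(E,t)D(F,s)}$.
\end{proof}

\begin{proposition}\label{tail}
We have $S<\infty$. Moreover, for each $v\in\BB$ there is an integer $a\ge0$ such that, for all integers $L\ge1$,
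\begin{equation}\label{tailest}
\int_{\{v^2\ge L,\ |v^2-a|>L\}}e^{v^2}d\sigma\le Ce^{-L/8}.
\end{equation}
\end{proposition}

\begin{proof}
For integers $j\ge1$ let $E_j=\{v^2\ge j\}$ and $D_j=D(E_j,j)\ge0$, with $D_j=\infty$ if $|E_j|=0$. Let $T=\{j:D_j\le j/2\}$. If $i\le j$ both belong to $T$, then \eqref{pair} gives
\[
\sqrt{ij}-i\le D_i+\sqrt{D_iD_j}\le\tfrac12\big(i+\sqrt{ij}\big).
\]
Hence $\sqrt j\le3\sqrt i$. In particular $T$ is finite, and
\[
j-i=(\sqrt j+\sqrt i)(\sqrt j-\sqrt i)\le4(\sqrt{ij}-i)\le8\max(D_i,D_j).
\]
Let $a$ minimize $D_j$ over $T$, with $a=0$ if $T$ is empty. Then $D_j\ge|j-a|/8$ for $j\in T$, while $D_j>j/2$ for $j\notin T$. So for every $j\ge1$,
\[
\int_{\{j\le v^2<j+1\}}e^{v^2}d\sigma\le e^{j+1}|E_j|=e^{K+1-D_j}\le e^{K+1}\big(e^{-j/2}+e^{-|j-a|/8}\big).
\]
Summing over all $j\ge1$ gives $\int_Me^{v^2}d\sigma\le e|M|+C$. Summing over those $j\ge L$ with $|j-a|\ge L$ gives \eqref{tailest}.
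\end{proof}

We turn to lower bounds. A \emph{density} is a nonnegative $f\in L^\infty(M)$ with $\int_Mf\,d\sigma=1$. For a density we set
\[
\Ent f=\int_Mf\log f\,d\sigma,\qquad J(f)=\|Pf\|^2-\Ent f .
\]

\begin{lemma}\label{test}
We have $S(\alpha)=\infty$ for $\alpha>12\pi^2$, and $S>|M|$. Moreover, there is $\delta_0>0$ such that, if $\delta\le\delta_0$ and $f$ is a density vanishing outside a ball $B_\delta(p)$, then $Pf\neq0$ and
\begin{equation}\label{gain}
S\ge|M|+e^{J(f)}-C\delta^3+\frac c{\|Pf\|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$ such that $G(x,y)\ge1$ for $|x-y|\le2r$. Choose $\delta_0<r$ such that $|B_r(p)\setminus B_{\delta_0}(p)|\ge c$ for all $p\in M$. For $f$ as in the statement, $Pf\ge1$ on $B_r(p)$. Hence $v=Pf/\|Pf\|\in\BB$ is well defined and has nonzero trace, so $S>|M|$. Also,
\[
\int_{M\setminus B_\delta(p)}e^{v^2}d\sigma\ge\int_{M\setminus B_\delta(p)}(1+v^2)\,d\sigma\ge|M|-C\delta^3+\frac c{\|Pf\|^2}.
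\]
Next, $\int_Mfv^2d\sigma\ge(\int_Mfv\,d\sigma)^2=\|Pf\|^2$. For $\beta>0$, Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\int_{B_\delta(p)}e^{\beta v^2}d\sigma\ge\int_{\{f>0\}}e^{\beta v^2-\log f}f\,d\sigma\ge\exp\big(\beta\|Pf\|^2-\Ent f\big).
\end{equation}
Taking $\beta=1$ and adding the two estimates yields \eqref{gain}.

Finally, let $f=\one_{B_\delta(p)}/|B_\delta(p)|$. Then $\|Pf\|^2\ge3\log\frac1\delta-C$ by Lemma \ref{kernel}, and $\Ent f\le3\log\frac1\delta+C$. If $\beta>1$, the right side of \eqref{jensen} tends to infinity as $\delta\to0$.
\end{proof}

Proposition \ref{tail} and Lemma \ref{test} prove the first assertion of Theorem \ref{main}.

\section{Concentration analysis}

In this section we fix $v\in\BB$ and numbers $L>K$ and $a\ge6L$. We write
\[
U=\{|v^2-a|\le L\},\qquad\mu(E)=\int_Ee^{v^2}d\sigma ,
\]
and call a measurable set $E\subset U$ \emph{heavy} if $\mu(E)\ge e^{-L}$. A heavy set lies in $\{v^2\ge a-L\}$ and has $|E|\ge e^{-a-2L}$. Therefore
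\begin{equation}\label{heavy}
D(E,a-L)\le K+3L\le4L\qquad\text{for every heavy }E.
\end{equation}

\subsection{Localization}

\begin{lemma}\label{local}
Suppose that $\mu(U)\ge10e^{-L}$, and let $\rho=4e^{2L-a/3}$. There are $p\in M$ and a set $V\subset U\cap B_\rho(p)$, on which $v$ has constant sign, such that $\mu(V)\ge\mu(U)-9e^{-L}$.
\end{lemma}

\begin{proof}
By \eqref{pair} and \eqref{heavy}, any two heavy sets $E,F$ satisfy
\[
\langle w_E,w_F\rangle\ge a-5L .
\]
If $v>0$ on $E$ and $v<0$ on $F$, then \eqref{Gbound} gives $\langle w_E,w_F\rangle\le K<a-5L$. If $\operatorname{dist}(E,F)\ge\rho/4$, then \eqref{Gbound} gives $|G|\le a-6L+K<a-5L$ on $E\times F$. So neither situation can occur for two heavy sets.

In particular, one of the sets $U\cap\{v>0\}$ and $U\cap\{v<0\}$ is not heavy. For $i=1,\dots,4$, let $m_i$ be a median of the coordinate $x_i$ with respect to $\mu|_U$. The sets $U\cap\{x_i\le m_i\}$ and $U\cap\{x_i\ge m_i\}$ have mass at least $\mu(U)/2$, so they are heavy. Hence neither $U\cap\{x_i\ge m_i+\rho/4\}$ nor $U\cap\{x_i\le m_i-\rho/4\}$ is heavy.

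Remove these nine sets from $U$, and call the remainder $V$. Then $\mu(V)\ge\mu(U)-9e^{-L}>0$. Since $v\ne0$ on $U$, the sign of $v$ is constant on $V$. Finally, $V$ lies in an open cube of side $\rho/2$ in $\R^4$, so $V\subset B_\rho(p)$ for any $p\in V$.
\end{proof}

\subsection{Dilation}

\begin{lemma}\label{dilate}
There is $\delta_1>0$ with the following property. If $0<\rho\le\delta\le\delta_1$ and $f$ is a density vanishing outside $B_\rho(p)$, then there is a density $g$ vanishing outside $B_{2\delta}(p)$ such that
\[
\|g\|_\infty\le C(\rho/\delta)^3\|f\|_\infty,\qquad|J(g)-J(f)|\le C\delta^\gamma .
\]
\end{lemma}

\begin{proof}
Move $p$ to the origin and the tangent space at $p$ to $\R^3\times\{0\}$. If $\delta_1$ is small, independently of $p$, then $M$ contains a graph $\theta(\xi)=(\xi,h(\xi))$, $|\xi|<\delta_1$, which covers $B_{\delta_1}(p)$ and satisfies $h(0)=0$ and $|\nabla h(\xi)|\le C|\xi|\le1$.

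Let $\kappa=\delta/\rho$, and define $\Phi(\theta(\xi))=\theta(\kappa\xi)$ for $|\xi|<\rho$. Then $\Phi$ maps $B_\rho(p)$ injectively into $B_{2\delta}(p)$. Its Jacobian with respect to $\sigma$ is $\kappa^3e^{O(\delta)}$, and $|\Phi(x)-\Phi(y)|=\kappa|x-y|e^{O(\delta)}$. Let $g\,d\sigma$ be the image of $f\,d\sigma$ under $\Phi$. Then $g\circ\Phi=\kappa^{-3}e^{O(\delta)}f$, which gives the bound on $g$ and
\[
\Ent g=\Ent f-3\log\kappa+O(\delta).
\]
By Lemma \ref{kernel}, $G(\Phi(x),\Phi(y))=G(x,y)-3\log\kappa+O(\delta^\gamma)$. Integrating against $f(x)f(y)$ gives
\[
\|Pg\|^2=\|Pf\|^2-3\log\kappa+O(\delta^\gamma).
\]
The terms $3\log\kappa$ cancel in $J$.
\end{proof}

We can now prove \eqref{key}.

\begin{proposition}\label{band}
There are $c_0,L_0>0$, depending only on $\Omega$, such that for all $v\in\BB$, $L\ge L_0$ and $a\ge L^4$,
\[
\int_{\{|v^2-a|\le L\}}e^{v^2}d\sigma\le S-|M|-\frac{c_0}L .
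\]
\end{proposition}

\begin{proof}
Throughout, $L$ is large in terms of $\Omega$ only. Since $S>|M|$, we may assume that $\mu(U)\ge10e^{-L}$. Take $V$, $p$ and $\rho$ from Lemma \ref{local}, and consider the density
\[
f=\frac{e^{v^2}\one_V}{\mu(V)}\le e^{a+2L}.
\]
Its entropy is $\Ent f=\int_Mfv^2d\sigma-\log\mu(V)$. As $v$ has constant sign on $V$,
\[
\int_Mf|v|\,d\sigma=|\langle Pf,v\rangle|\le\|Pf\|.
\]
On $V$ we have $\big||v|-\sqrt a\big|\le L/\sqrt a\le1/L$, so the variance of $|v|$ with respect to $f\,d\sigma$ is at most $L^{-2}$. Hence
\begin{equation}\label{Jf}
J(f)\ge\log\mu(V)+\Big(\int_Mf|v|\,d\sigma\Big)^2-\int_Mfv^2d\sigma\ge\log\mu(V)-L^{-2}.
\end{equation}

Apply Lemma \ref{dilate} with $\delta=e^{-L}$, noting that $\rho=4e^{2L-a/3}\le\delta$. We obtain a density $g$ vanishing outside $B_{2\delta}(p)$, with
\[
J(g)\ge\log\mu(V)-2L^{-2},\qquad\|g\|_\infty\le Ce^{9L-a}e^{a+2L}=Ce^{11L}.
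\]
The parameter $a$ has dropped out, and \eqref{Pbound} gives $\|Pg\|^2\le12L$. Now apply \eqref{gain} to $g$. Since $\mu(U)-9e^{-L}\le\mu(V)\le S<\infty$,
\[
S-|M|\ge(1-2L^{-2})\mu(V)-Ce^{-3L}+\frac c{12L}\ge\mu(U)-\frac C{L^2}+\frac c{12L}.
\]
This proves the proposition with $c_0=c/24$.
\end{proof}

\section{Existence of extremals}

We complete the proof of Theorem \ref{main}, beginning with $\alpha=12\pi^2$. Let $v_k\in\BB$ satisfy $\int_Me^{v_k^2}d\sigma\to S$, and let $a_k$ be the integers given by Proposition \ref{tail}. By (T), after passing to a subsequence, $v_k$ converges to some $v\in\BB$ weakly in $X$ and almost everywhere on $M$. We may also assume that $a_k$ is either constant or tends to infinity. Set
\[
Z=S-\int_Me^{v^2}d\sigma\ge0,
\]
and suppose, for a contradiction, that $Z>0$. Below, $L$ is a positive integer.

\smallskip
\textbf{Step 1.} \emph{We have $a_k\to\infty$.} If $a_k=a$ for all $k$, then \eqref{tailest} gives
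\[
\int_Me^{v_k^2}d\sigma\le\int_Me^{\min(v_k^2,\,a+L)}d\sigma+Ce^{-L/8}.
\]
By dominated convergence, $Z\le Ce^{-L/8}$ for every $L$, which is impossible.

\smallskip
\textbf{Step 2.} \emph{We have $v=0$.} Let $U_{k,L}=\{|v_k^2-a_k|\le L\}$. By \eqref{tailest},
\[
\int_Me^{v_k^2}d\sigma\le\int_Me^{\min(v_k^2,\,L)}d\sigma+\int_{U_{k,L}}e^{v_k^2}d\sigma+Ce^{-L/8},
\]
and so, for every $L$,
\begin{equation}\label{mass}
\liminf_{k\to\infty}\int_{U_{k,L}}e^{v_k^2}d\sigma\ge Z-Ce^{-L/8}.
\end{equation}
Fix $L>K$ so large that the right side exceeds $e^{-L}$. For large $k$, the set $U_{k,L}$ is then heavy for $v_k$. By \eqref{close} and \eqref{heavy}, the corresponding potential $w_k=w_{U_{k,L}}$ satisfies $\|w_k-\sqrt{a_k-L}\,v_k\|^2\le4L$. For smooth $\varphi\in X$, the definition of $w_k$ gives $|\langle w_k,\varphi\rangle|\le\max_M|\varphi|$. Hence
\[
|\langle v_k,\varphi\rangle|\le\frac{\max_M|\varphi|+2\sqrt L\,\|\varphi\|}{\sqrt{a_k-L}}\longrightarrow0 .
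\]
Such $\varphi$ are dense in $X$, so $v=0$.

\smallskip
\textbf{Step 3.} \emph{Conclusion.} By Step 2, $Z=S-|M|$. For any fixed $L\ge L_0$ we have $a_k\ge L^4$ when $k$ is large. Proposition \ref{band} and \eqref{mass} then give
\[
Z-Ce^{-L/8}\le Z-\frac{c_0}L ,
\]
which is false for large $L$.

\smallskip
Therefore $\int_Me^{v^2}d\sigma=S$. Since $S>|M|$, the trace of $v$ is nonzero, and $v/\sqrt{12\pi^2}\in\mathcal H\setminus\{0\}$ is an extremal for $S(12\pi^2)$. Moreover $\|v\|=1$, since otherwise $v/\|v\|$ would give a larger value. So the subsequence converges to $v$ strongly in $X$, which is the compactness claimed in the introduction.

If $\alpha=12\pi^2\beta$ with $0<\beta<1$, take a maximizing sequence $v_k\in\BB$ that converges weakly in $X$ and almost everywhere on $M$. By Proposition \ref{tail}, $e^{\beta v_k^2}$ is bounded in $L^{1/\beta}(M)$. Vitali's theorem shows that the limit is a maximizer, and it is nonzero because $S(\alpha)>|M|$. If $\alpha\le0$, then $S(\alpha)=|M|$ is attained by any nonzero function in $\mathcal H\cap C_c^\infty(\Omega)$. Theorem \ref{main} is proved. \qed

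\end{document}
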